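\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathcal E}}

\title[A short proof for nozzle flow]
{A Short Proof of Global Existence for Gas Flow in a General Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Huang and Yuan proved that the Euler equations for isentropic or isothermal flow in a nozzle have global entropy solutions, bounded independently of time, for large data that may contain vacuum. We give one short proof for both cases. The viscosity acts on the velocity relative to a fixed profile, and the convective terms are switched off near the vacuum. The uniform bound then follows from the scalar maximum principle and the fact that $|u|\le c+u$ whenever $u\ge -c/2$. A single gradient estimate verifies the hypotheses of the compensated compactness theorems. We assume only that the logarithmic derivative of the cross-section has $L^1$ norm less than one, which is weaker than the original hypotheses.
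\end{abstract}
\maketitle

\noindent {\bf 2010 AMS Classification}: 35L45, 35L60, 35Q35.

\section{Introduction}

A gas with density $\rho$, velocity $u$ and momentum $m=\rho u$, moving through a nozzle of cross-section $A(x)>0$, obeys
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+m_x=a(x)m,\\
&m_t+\Big(\frac{m^2}{\rho}+p(\rho)\Big)_x=a(x)\frac{m^2}{\rho},
\end{aligned}\right.
\qquad x\in\R,\ t>0,
\end{equation}
where $a=-A'/A$. Put $\theta=\frac{\gamma-1}{2}$. The pressure is $p=\theta^2\rho^\gamma/\gamma$ for isentropic flow ($\gamma>1$) and $p=\rho$ for isothermal flow ($\gamma=1$). With $U=(\rho,m)^\top$, $f(U)=(m,\frac{m^2}{\rho}+p)^\top$ and $g(x,U)=a(x)uU$, the Cauchy problem reads
\begin{equation}\label{cauchy}
U_t+f(U)_x=g(x,U),\qquad U|_{t=0}=U_0=(\rho_0,m_0)^\top.
\end{equation}

For $a=0$, bounded solutions with large data come from compensated compactness. The isentropic theory is due to DiPerna \cite{DiPerna}, Ding, Chen and Luo \cite{DCL}, Chen \cite{Chen}, Lions, Perthame and Tadmor \cite{LPT}, and Lions, Perthame and Souganidis \cite{LPS}. The isothermal theory with vacuum is due to Huang and Wang \cite{HW}; LeFloch and Shelukhin \cite{LS} gave another approach.

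For nozzles, Liu \cite{Liu} treated data of small variation away from sonic states, and Chen and Schrecker \cite{CS} worked in an $L^p$ setting. Tsuge \cite{Tsuge} obtained bounded transonic solutions with large data for $1<\gamma\le\frac53$, using invariant regions that depend on $x$ and a modified Godunov scheme. Cao, Huang and Yuan \cite{CHY} reached $1\le\gamma<3$ by vanishing viscosity, with a maximum principle for coupled systems from \cite{HLY}. Later, Lu, Chen, Jiang, Klingenberg and You \cite{LCJKY} and Chen, Fang, Klingenberg, Lu, Tao and Tsuge \cite{CFKLTT} covered larger exponents by combining viscosity with a flux approximation. Qu, Wang and Xin \cite{QWX} have announced further results for $a\in L^1$.

Our aim is a simpler proof of the two main theorems of \cite{CHY}. The only assumption on the nozzle will be
\begin{equation}\label{acond}
\alpha:=\|a\|_{L^1(\R)}<1.
\end{equation}

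\begin{definition}\label{def}
A bounded measurable function $U$ is a global weak solution of \eqref{cauchy} if
\[
\int_0^\infty\!\!\int_\R \big(U\varphi_t+f(U)\varphi_x+g(x,U)\varphi\big)\,dxdt+\int_\R U_0\,\varphi(x,0)\,dx=0
\]
for all $\varphi\in C_c^1(\R\times[0,\infty))$. It is an entropy solution if also
\[
\eta(U)_t+q(U)_x\le\nabla\eta(U)\cdot g(x,U)
\]
in distributions, for all weak entropy pairs \eqref{weak} with $\eta$ convex when $\gamma>1$, and for the mechanical pair \eqref{mech} when $\gamma=1$. The quantities $f$, $g$, $\eta$, $q$ and $\nabla\eta\cdot g$ are set to zero at the vacuum.
\end{definition}

\begin{theorem}[isentropic case]\label{isen}
Let $1<\gamma<3$, let \eqref{acond} hold, and suppose that $0\le\rho_0\le M$ and $|m_0|\le M\rho_0$ a.e. Then \eqref{cauchy} has a global entropy solution with
\[
0\le\rho\le C,\qquad |m|\le C\rho\qquad\text{a.e. in }\R\times(0,\infty),
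\]
where $C$ depends only on $M$ and $\gamma$.
\end{theorem}

\begin{theorem}[isothermal case]\label{isoth}
Let $\gamma=1$, let \eqref{acond} hold, and suppose that $0\le\rho_0\le M$ and $|m_0|\le\rho_0(M+|\ln\rho_0|)$ a.e. Then \eqref{cauchy} has a global entropy solution with
\[
0\le\rho\le C,\qquad |m|\le\rho\,(C+|\ln\rho|)\qquad\text{a.e. in }\R\times(0,\infty),
\]
where $C$ depends only on $M$.
\end{theorem}

\begin{remark}
In \cite{CHY} one assumes $|a|\le a_0\in C^{1,1}$, with $\|a_0\|_{L^1}\le\frac{1-\theta}{1+\theta}$ if $\gamma>1$ and $\|a_0\|_{L^1}\le\frac12$ if $\gamma=1$. Either condition implies \eqref{acond}, so Theorems 1.1 and 1.2 of \cite{CHY} are contained in the above. We claim neither optimality nor priority for the constant in \eqref{acond}.
\end{remark}

\begin{remark}
Definition \ref{def} is that of \cite{CHY}, with two clarifications. Convexity of $\eta$ is imposed there in the proof, though not in the definition. Also, the isothermal energy flux printed there lacks a term $m$, which \eqref{mech} restores.
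\end{remark}

The difficulty is the uniform bound. Let $c$ be the sound speed and $h=\int (c/\rho)\,d\rho$. For a smooth flow and any profile $d(x)$, the functions $w_\pm=h\pm(u-d)$ satisfy
\[
\big(\partial_t+(u\pm c)\partial_x\big)w_\pm=auc-d'\,(c\pm u).
\]
The last term can absorb the source, except near sonic states. But a bound on $w_\pm$ has to be checked only where $w_\pm$ is large. There we shall find $\pm u>-c/2$, hence $|u|\le c\pm u$, and it suffices to take $d'\ge|a|\sup c$. The two estimates are linked only through an upper bound for $\rho$, which a continuity argument supplies.

This replaces the coupled maximum principle of \cite{CHY}, its four sign conditions and its time-dependent control functions. Two further devices shorten the rest. A cutoff in front of the convective terms makes the lower bound for the approximate density immediate, with no heat kernel estimate for $\ln\rho$ and no perturbed flux or pressure. One gradient estimate then serves for all $\gamma$ and all entropies, so neither $\gamma=1$ nor $\gamma>2$ needs its own argument.

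Several ideas are borrowed. Invariant regions go back to \cite{CCS}, and their dependence on $x$ to Tsuge \cite{Tsuge}. Additive control functions, and a correction proportional to $\eps\rho_x$ in the momentum equation, come from \cite{HLY,CHY}. Our viscosity is essentially the isentropic one of \cite{CHY}, completed by a zero-order term to an exact change of frame. Keeping the approximate density above a small threshold is also a purpose of the flux perturbations in \cite{LS,Lu}. Controlling $\eps\rho_x$ through the mass equation is a known device; see \cite{LPS}. Like \cite{CHY}, we quote Murat's lemma and the compactness theorems for the homogeneous system. No result about nozzles is quoted.

Section \ref{prelim} fixes notation and states the quoted results. Section \ref{proof} proves both theorems. The appendix recalls the proof of the scalar maximum principle.

\section{Preliminary and Formulation}\label{prelim}

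If $\gamma>1$, we multiply $U$ by $\theta^{1/\theta}$. This changes only the constant in the pressure, and from now on, for all $1\le\gamma<3$,
\[
p=\frac{\rho^\gamma}{\gamma},\qquad c=\rho^\theta,\qquad
h(\rho)=\int_1^\rho s^{\theta-1}\,ds .
\]
Thus $h=(\rho^\theta-1)/\theta$ if $\gamma>1$, and $h=\ln\rho$ if $\gamma=1$. For $L\ge0$ let
\[
K_L=\{(\rho,m):\ \rho>0,\ |u|+h(\rho)\le L\}\cup\{(0,0)\}.
\]
This set is given by $|m|+\rho h(\rho)\le L\rho$, and $\rho h(\rho)$ is convex. So $K_L$ is convex and compact, and it contains $(1,0)$. Since $h\ge\ln\rho$, and $h\ge-1/\theta$ for $\theta>0$, on $K_L$ we have
\begin{equation}\label{K}
\rho\le e^L,\qquad |u|\le L-\ln\rho,\qquad\text{and}\qquad |u|\le L+1/\theta\ \text{ if }\gamma>1 .
\end{equation}
In particular,
\begin{equation}\label{logs}
\rho^\sigma(1+|u|+|\ln\rho|)^2\ \text{ is bounded on $K_L$ for each }\sigma>0 .
\end{equation}

An entropy pair is a pair $(\eta,q)$ with $\nabla q=\nabla\eta\,\nabla f$; gradients are taken in $(\rho,m)$. The mechanical pair is
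\begin{equation}\label{mech}
\eta_*=\tfrac12\rho u^2+\rho\int_1^\rho\frac{p(s)}{s^2}\,ds,\qquad q_*=u(\eta_*+p),
\end{equation}
and $\nabla^2\eta_*(U_x,U_x)=\rho u_x^2+\rho^{\gamma-2}\rho_x^2$. For $\gamma>1$, the weak entropy pairs are
\begin{equation}\label{weak}
(\eta,q)=\rho\int_{-1}^1(1,\,u+sc)\,\chi\Big(u+\frac{sc}{\theta}\Big)(1-s^2)^{\frac{1-\theta}{2\theta}}\,ds,
\qquad \chi\in C^2(\R),
\end{equation}
and $\eta$ is convex when $\chi$ is convex \cite{LPT}. For $\gamma=1$ we use the pairs of \cite{HW},
\begin{equation}\label{xi}
\eta_\xi=\rho^{\kappa}e^{\kappa\xi u},\qquad q_\xi=(u+\xi)\eta_\xi,\qquad
\kappa=\frac1{1-\xi^2},\quad |\xi|<1.
\end{equation}
They are convex, because
\[
\nabla^2\eta_\xi(U_x,U_x)=\kappa^2\xi^2\eta_\xi\Big(\frac{\rho_x^2}{\rho^2}+2\xi\frac{\rho_x}{\rho}u_x+u_x^2\Big).
\]

Let $\E$ consist of the following convex pairs: $\pm(\rho,m)$, $\pm(m,\rho u^2+p)$ and $(\eta_*,q_*)$; the pairs \eqref{weak} with $\eta$ convex, if $\gamma>1$; and the pairs \eqref{xi}, if $\gamma=1$.

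\begin{lemma}\label{growth}
For each $(\eta,q)\in\E$ there are $C$ and $\nu<\frac12$ such that, on $K_L\setminus\{0\}$,
\begin{equation}\label{grad}
|\eta|+|q|\le C\sqrt\rho,\qquad |\nabla\eta|\le C\rho^{-\nu}.
\end{equation}
\end{lemma}

\begin{proof}
For the linear entropies and $\eta_*$, this follows from \eqref{logs}. For \eqref{weak}, $u$ and $c$ are bounded, hence so are $\eta/\rho$, $q/\rho$ and $\nabla\eta$. For \eqref{xi}, the bound $e^{|u|}\le e^L/\rho$ gives $\eta_\xi\le C\rho^{1/(1+|\xi|)}$, where the exponent exceeds $\frac12$. Since $|\nabla\eta_\xi|\le C(1+|u|)\eta_\xi/\rho$, \eqref{logs} applies again.
\end{proof}

The next two results are quoted. Write $\Pi=\R\times(0,\infty)$.

\begin{theorem}[Compactness framework]\label{cc}
Let $U^\eps:\Pi\to K_L$ be a sequence of measurable functions. Suppose that $\eta(U^\eps)_t+q(U^\eps)_x$ is precompact in $H^{-1}_{loc}(\Pi)$ for each pair \eqref{weak} if $1<\gamma<3$, or for each pair \eqref{xi} if $\gamma=1$. Then a subsequence of $U^\eps$ converges a.e.
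\end{theorem}

For $\gamma>1$ see \cite{DiPerna,DCL,Chen,LPS}. For $\gamma=1$ see \cite{HW}, restated in \cite[Theorem 2.2]{CHW}. The pointwise bounds required there are those in \eqref{K}.

\begin{lemma}[Murat \cite{Murat}]\label{murat}
A sequence bounded in $W^{-1,\infty}_{loc}(\Pi)$ is precompact in $H^{-1}_{loc}(\Pi)$ if it is the sum of a sequence precompact in $H^{-1}_{loc}(\Pi)$ and a sequence bounded in $L^1_{loc}(\Pi)$.
\end{lemma}

We also use the usual scalar maximum principle, in the following form.

\begin{lemma}\label{mp}
Let $w$ be bounded and smooth on $\R\times[0,T]$, and let $\beta$ be bounded. If $w(\cdot,0)\le k$, and $w_t+\beta w_x\le\eps w_{xx}$ at every point where $w>k$, then $w\le k$.
\end{lemma}

\section{Proof of Theorems \ref{isen} and \ref{isoth}}\label{proof}

We may assume $M\ge1$. In both theorems, $U_0$ then takes values in $K_L$ with $L=M+2h(M)$. The function $h-c/2$ is strictly increasing, equals $-\frac12$ at $\rho=1$, and tends to infinity. Define $\bar\rho$ and $\bar c$ by
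\begin{equation}\label{bar}
h(\bar\rho)-\tfrac12\bar c=L,\qquad \bar c=c(\bar\rho).
\end{equation}
We shall construct an entropy solution with values in
\[
K:=K_{L+\bar c}.
\]
By \eqref{K}, this proves both theorems. Below, constants $C$ do not depend on $\eps\in(0,1)$ unless we say so.

\subsection{Construction of approximate solutions}

Let $j^\eps\ge0$ be a standard mollifier of width $\eps^{1/10}$, and set
\[
a^\eps=a*j^\eps,\qquad d(x)=\bar c\,\Big(\int_{-\infty}^x(|a|*j^\eps)\,dy-\frac\alpha2\Big).
\]
Then
\begin{equation}\label{d}
d'\ge\bar c\,|a^\eps|,\qquad |d|\le\tfrac12\alpha\bar c,\qquad |a^\eps|+|d'|+|d''|\le C\eps^{-1/5}.
\end{equation}
Let $\delta=e^{-1/\eps}$. Choose a smooth $\zeta:\R\to[0,1]$ with $\zeta(\rho)=0$ for $\rho\le\delta$ and $\zeta(\rho)=1$ for $\rho\ge2\delta$. Writing $g^\eps=a^\eps uU$, we solve
\begin{equation}\label{vis}
\left\{\begin{aligned}
&U_t+\zeta(\rho)\big(f(U)_x-g^\eps\big)=\eps U_{xx}-\eps\,(0,\ 2d'\rho_x+d''\rho)^\top,\\
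&U|_{t=0}=U_0^\eps:=(1-\delta)\,U_0*j^\eps+\delta\,(1,0)^\top .
\end{aligned}\right.
\end{equation}
The data satisfy $\rho_0^\eps\ge\delta$ and $U^\eps_0\to U_0$ a.e., and they lie in $K_L$ by convexity. The extra term in the viscosity is chosen so that, with $v=u-d$,
\begin{equation}\label{frame}
m_{xx}-2d'\rho_x-d''\rho=(\rho v)_{xx}+d\,\rho_{xx}.
\end{equation}
In other words, the viscosity is $\eps\partial_x^2$ acting on the pair $(\rho,\rho v)$.

\subsection{Global existence of approximate solutions}

\begin{theorem}\label{global}
Problem \eqref{vis} has a smooth solution $U^\eps$ for all $t\ge0$, and
\begin{equation}\label{bound}
\rho\ge\delta,\qquad |u-d|+h(\rho)\le k:=L+\tfrac12\alpha\bar c .
\end{equation}
In particular, $U^\eps$ takes values in $K$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Local existence and lower bound.}
Here $\eps$ is fixed and constants may depend on it. Because of the cutoff, \eqref{vis} has the form
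\[
U_t-\eps U_{xx}=B(x,U)U_x+S(x,U),
\]
where $B$ and $S$ are smooth on $\R\times\R^2$, and are bounded with all derivatives when $U$ is bounded. The usual contraction argument for Duhamel's formula in $C^1_b(\R)$ (see \cite[Chapter 15]{Taylor}) gives a solution on a maximal interval $[0,T_*)$. It is smooth, with bounded derivatives on $\R\times[0,T]$ for each $T<T_*$. If $T_*$ were finite and $U$ bounded, Duhamel's formula would give
\[
\|U_x(t)\|_\infty\le C+C\int_0^t(t-s)^{-1/2}\|U_x(s)\|_\infty\,ds .
\]
Then $U_x$ would be bounded by Gronwall's lemma, and the solution would continue. So it suffices to prove \eqref{bound} for $t<T_*$.

Where $\rho<\delta$, the first equation is $\rho_t=\eps\rho_{xx}$. Lemma \ref{mp}, applied to $-\rho$, gives $\rho\ge\delta$.

\textbf{Step 2. Uniform upper bound.}
By \eqref{vis}, \eqref{frame} and $h'=c/\rho$,
\begin{align*}
h_t+\zeta\,(uh_x+cu_x-a^\eps uc)&=\eps h_{xx}+2\eps\frac{\rho_x}{\rho}h_x-\eps(1+\theta)\rho^{\theta-2}\rho_x^2,\\
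v_t+\zeta\,(uu_x+ch_x)&=\eps v_{xx}+2\eps\frac{\rho_x}{\rho}v_x .
\end{align*}
Add and subtract these equations, using $u_x=v_x+d'$. The functions $w_\pm=h\pm v$ satisfy
\begin{equation}\label{w}
\partial_tw_\pm+\Big(\zeta\,(u\pm c)-2\eps\frac{\rho_x}{\rho}\Big)\partial_xw_\pm-\eps\,\partial_x^2w_\pm
\le\zeta\,\big(a^\eps uc-d'\,(c\pm u)\big),
\end{equation}
and initially $w_\pm\le L+|d|\le k$.

Suppose that $\rho\le\bar\rho$ on $\R\times[0,T]$, where $T<T_*$. Then $c\le\bar c$ and $h-c/2\le L$ there, by \eqref{bar}. At a point where $w_\pm>k$,
\[
\pm u=w_\pm-h\pm d>L-h\ge-\tfrac12c .
\]
Hence $|u|\le c\pm u$ at that point, and by \eqref{d},
\[
a^\eps uc\le\bar c\,|a^\eps|\,|u|\le d'\,(c\pm u).
\]
So the right side of \eqref{w} is nonpositive wherever $w_\pm>k$. Lemma \ref{mp} gives $w_\pm\le k$ for both signs, which is \eqref{bound} on $[0,T]$.

Since $\alpha<1$, this improves the supposition: $h(\rho)\le k<L+\frac12\bar c=h(\bar\rho)$. The function $t\mapsto\sup_x\rho(x,t)$ is continuous and starts below $\bar\rho$, so it can never reach $\bar\rho$. Therefore \eqref{bound} holds for all $t<T_*$, and $T_*=\infty$.
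\end{proof}

\subsection{Convergence of approximate solutions}

We drop the index $\eps$ on $U$, and rewrite \eqref{vis} as $U_t+f(U)_x=\eps U_{xx}+g^\eps+R$, where
\[
R=(1-\zeta)\big(f(U)_x-g^\eps\big)-\eps\,(0,\ 2d'\rho_x+d''\rho)^\top .
\]
For any $C^2$ function $\eta=\eta(U)$ on $\{\rho>0\}$,
\begin{equation}\label{balance}
\eta_t+\nabla\eta\cdot f(U)_x=\eps\eta_{xx}-\eps\nabla^2\eta(U_x,U_x)+\nabla\eta\cdot(g^\eps+R).
\end{equation}
We measure all gradients by
\[
\Gamma=\frac{\rho_x^2}{\rho}+\rho u_x^2 .
\]
Since $|\rho_x|$ and $\rho|u_x|$ are at most $\sqrt{\rho\Gamma}$, we have $|U_x|+|f(U)_x|\le C(1+|u|)^2\sqrt{\rho\Gamma}$. If $|\nabla\eta|\le C\rho^{-\nu}$ on $K$ with $\nu<\frac12$, then \eqref{logs} and \eqref{d} give
\begin{equation}\label{errors}
|\eta_x|\le C\sqrt\Gamma,\qquad |\nabla\eta\cdot g^\eps|\le C|a^\eps|,\qquad
|\nabla\eta\cdot R|\le C\eps^{4/5}\big(1+\sqrt\Gamma\big).
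\end{equation}
For the last bound, note that the first term of $R$ vanishes unless $\rho<2\delta$. It therefore contributes at most $C\delta^{\sigma}(\sqrt\Gamma+|a^\eps|)$ with $\sigma=\frac14-\frac\nu2>0$, and $\delta^\sigma\le C\eps$.

\textbf{Step 1. The gradient estimate.}
Set
\[
H=\eta_*+\sqrt\eps\,\rho\ln\rho,\qquad Q=q_*+\sqrt\eps\,m\ln\rho .
\]
Both are bounded on $K$, and $|\nabla H|\le C\rho^{-1/4}$, uniformly in $\eps$. Moreover,
\[
\nabla H\cdot f(U)_x=Q_x+\sqrt\eps\,\rho u_x,\qquad
\nabla^2H(U_x,U_x)\ge\rho u_x^2+\sqrt\eps\,\frac{\rho_x^2}{\rho}.
\]
Take $\eta=H$ in \eqref{balance} and \eqref{errors}, and use
\[
\sqrt\eps\,\rho|u_x|\le\tfrac12\eps\rho u_x^2+\tfrac12\rho,\qquad
C\eps^{4/5}\sqrt\Gamma\le\tfrac14\eps^{3/2}\Gamma+C^2\eps^{1/10}.
\]
The result is
\[
H_t+Q_x-\eps H_{xx}+\tfrac14\eps^{3/2}\Gamma\le C(1+|a^\eps|).
\]
Integrate against a nonnegative function in $C_c^\infty(\R\times[0,\infty))$, and move all derivatives of $H$ and $Q$ onto it. Since $\|a^\eps\|_{L^1}\le1$, we obtain $\iint_\Omega\Gamma\le C_\Omega\,\eps^{-3/2}$ for each bounded $\Omega\subset\Pi$. By Lemma \ref{growth} and \eqref{errors}, every pair in $\E$ then satisfies
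\begin{equation}\label{small}
\|\eps\eta_x\|_{L^2(\Omega)}\le C\eps^{1/4},\qquad
\|\nabla\eta\cdot R\|_{L^2(\Omega)}\le C\eps^{1/20}.
\end{equation}

\textbf{Step 2. $H^{-1}_{loc}$ compactness.}
Let $(\eta,q)\in\E$ and $D^\eps=\eps\nabla^2\eta(U_x,U_x)\ge0$. Then \eqref{balance} becomes
\begin{equation}\label{split}
\eta_t+q_x=(\eps\eta_x)_x-D^\eps+\nabla\eta\cdot(g^\eps+R).
\end{equation}
For $0\le\varphi\in C_c^1(\R\times[0,\infty))$, \eqref{small} and \eqref{split} give, as $\eps\to0$,
\begin{equation}\label{tested}
\iint_\Pi\big(\eta\varphi_t+q\varphi_x+\varphi\,\nabla\eta\cdot g^\eps\big)+\int_\R\eta(U_0^\eps)\varphi(x,0)\,dx
=\iint_\Pi D^\eps\varphi+o(1).
\end{equation}
The left side is bounded, so $D^\eps$ is bounded in $L^1_{loc}$. Thus the first term on the right of \eqref{split} tends to zero in $H^{-1}_{loc}$, and the others are bounded in $L^1_{loc}$. As $\eta$ and $q$ are bounded, Lemma \ref{murat} shows that $\eta_t+q_x$ is precompact in $H^{-1}_{loc}(\Pi)$.

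Every $\chi\in C^2(\R)$ is a difference of two convex $C^2$ functions. So when $\gamma>1$, the same conclusion holds for all pairs \eqref{weak}.

\textbf{Step 3. Strong convergence and entropy inequality.}
By Theorem \ref{cc}, along a sequence $\eps\to0$ the functions $U^\eps$ converge a.e. to some $U:\Pi\to K$. Let $(\eta,q)\in\E$. By \eqref{logs} and \eqref{grad}, the functions $\eta$, $q$ and $u\,\nabla\eta\cdot U$, extended by zero at the vacuum, are continuous on $K$. Also $a^\eps\to a$ in $L^1(\R)$. Dominated convergence in \eqref{tested}, with $D^\eps\ge0$, yields
\[
\iint_\Pi\big(\eta(U)\varphi_t+q(U)\varphi_x+\varphi\,\nabla\eta(U)\cdot g(x,U)\big)+\int_\R\eta(U_0)\varphi(x,0)\,dx\ge0
\]
for all nonnegative $\varphi\in C_c^1(\R\times[0,\infty))$. The choices $\eta=\pm\rho$ and $\eta=\pm m$ show that $U$ is a weak solution of \eqref{cauchy}. The other pairs in $\E$ include all those required by Definition \ref{def}. This proves Theorems \ref{isen} and \ref{isoth}. \qed

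\section{Appendix}

\begin{proof}[Proof of Lemma \ref{mp}]
For $\sigma>0$ and $\Lambda>\sup|\beta|+\eps$, let
\[
y=w-k-\sigma\big(\sqrt{1+x^2}+\Lambda t\big).
\]
If $y$ is positive somewhere, it has a positive maximum at a point with $t>0$. At that point $y_t+\beta y_x-\eps y_{xx}\ge0$. But $w>k$ there, so the same expression is at most $-\sigma(\Lambda-\sup|\beta|-\eps)<0$. Hence $y\le0$, and we let $\sigma\to0$.
\end{proof}

\end{document}
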